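\documentclass[a4paper,fleqn]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\begin{document}

\title{\textbf{The Sakovich equation is not Lax integrable}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Sakovich equation passes the Painlev\'e test and has $N$-soliton solutions, and it has been expected to admit a Lax pair. We prove that its Lax pairs, linear or nonlinear, of any order and size, are all fake, even if they contain spectral derivatives and iterated $x$-potentials. We also prove that it has no nontrivial local conservation laws and that its local and quasi-local symmetries reduce to five point symmetries.
\end{abstract}

\section{Introduction}

The subject of this paper is the Sakovich equation
\begin{equation}
u_{xz} + u_{yy} + 2 u u_{xy} + 6 u^2 u_{xx} + 2 u_{xx}^2 = 0 . \label{e1}
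\end{equation}
It was introduced in \cite{S19}, where it was shown to pass the Painlev\'e test \cite{WTC} and to inherit multisoliton solutions from the KdV hierarchy. Its Lax integrability was conjectured there, and the study of its symmetries and conservation laws was proposed. Later work has produced Painlev\'e-integrable extensions \cite{W,SR}, point symmetries and exact solutions \cite{OY,KRM}. As far as we know, neither a Lax pair nor an obstruction to one has been published. The closest general result, the Einstein--Weyl criterion \cite{CK}, concerns dispersionless pairs only, so it cannot exclude a pair of Kadomtsev--Petviashvili (KP) type. We answer the conjecture in the negative, for both kinds of pairs at once.

In Section~\ref{s2}, we define the class of auxiliary systems and set up a perturbation calculus. In Section~\ref{s3}, we prove that every evolutionary Lax pair of \eqref{e1} is fake. In Section~\ref{s4}, we prove that a nonzero solution of the adjoint linearized equation cannot satisfy any additional differential equation. This excludes conservation laws, squared eigenfunctions, and true local Lax pairs in arbitrary coordinates. In Section~\ref{s5}, we find all symmetries. Section~\ref{s6} discusses the origin and the scope of the obstruction.

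\section{Coverings and perturbations} \label{s2}

We begin with the definitions. The linearization of \eqref{e1} and its formal adjoint are
\begin{gather}
L = D_x D_z + D_y^2 + 2u D_x D_y + M , \notag \\
L^* \Psi = \Psi_{xz} + \Psi_{yy} + 2 (u\Psi)_{xy} + M^* \Psi , \label{e2}
\end{gather}
where $M = b D_x^2 + 2u_{xy} + 12 u u_{xx}$ and $b = 6u^2 + 4u_{xx}$. Solutions of $L\varphi = 0$ are called symmetries, and solutions of $L^*\Psi = 0$ cosymmetries. Put $u_m = D_y^m u$. The functions
\begin{equation}
x, \ y, \ z, \quad D_x^i u_m , \quad D_z^l u_m \qquad (i,m \ge 0, \ l \ge 1) \label{e3}
\end{equation}
are coordinates on the infinite prolongation of \eqref{e1}.

A \emph{covering} \cite{KV} is a field $K$ of meromorphic germs in countably many variables, each germ depending on finitely many of them, with commuting vector fields $D_x, D_y, D_z$ that extend the total derivatives of \eqref{e1}. The functions \eqref{e3} must be independent in $K$, that is, have linearly independent differentials. Thus a covering describes additional unknowns whose equations impose no condition on $u$ besides \eqref{e1}.

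Any independent functions $t_i$ serve as coordinates on the subfield of those $H$ for which $dH = \sum H_i \, dt_i$. Indeed, $d^2H=0$ shows that the $H_i$ lie in this subfield and that the derivations $H \mapsto H_i$ commute. Such a subfield also counts as a covering if it contains \eqref{e3} and is stable under $D_x,D_y,D_z$.

We call a covering \emph{evolutionary} if it has coordinates $x,y,z$, $D_x^i u_m$, $D_x^i \psi^\alpha$, $q_1, q_2, \dots$ with the following two properties. First, each $q_l$ belongs to a finite column $\mathbf q$ which satisfies a system
\begin{equation}
D_x \mathbf q = Q , \label{e4}
\end{equation}
where $Q$ involves no $q$'s outside $\mathbf q$. We call the $q$'s potentials. Second, the right-hand sides of the \emph{Lax pair}
\begin{equation}
\psi^\alpha_y = F^\alpha , \qquad \psi^\alpha_z = G^\alpha \label{e5}
\end{equation}
involve the $u_m$, directly or through \eqref{e4}, only for $m$ below a bound independent of $\alpha$. The second property is automatic if there are finitely many $\psi^\alpha$.

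By \eqref{e1}, the functions $D_z^l u_m$ can be taken as potentials. The class includes matrix Zakharov--Shabat pairs of any size and order, and nonlinear pseudopotentials. It includes pairs with derivatives of any order in any number of spectral variables: take the spectral derivatives of the wave function as the $\psi^\alpha$, and the spectral variables as potentials with zero derivatives. The coefficients may contain quasi-local expressions \cite{MY} such as $D_x^{-1}u_y$, iterated any finite number of times.

Fix an evolutionary covering. Let $k$ be a formal constant, and let $V$ be the algebra of series $\sum_{n \ge 1} a_n e^{nkx}$ with $a_n \in K((k^{-1}))$. For any square matrix $Q_0$ over $K$, the operator $D_x - Q_0$ is invertible on columns over $V$, because $nk + D_x - Q_0$ is inverted by a geometric series. Make the perturbation
\[
u_m \mapsto u_m + v_m , \qquad \psi^\alpha \mapsto \psi^\alpha + w^\alpha , \qquad v_m , w^\alpha \in V ,
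\]
and perturb the $x$-derivatives accordingly. Each system \eqref{e4} then determines a unique perturbation of $\mathbf q$ in $V$, order by order in $e^{kx}$. By Taylor's formula, every $H \in K$ becomes a power series $\hat H$ in $(v,w)$, and $D_x \hat H = \widehat{D_x H}$.

Each homogeneous part of $\hat H$ is built from its arguments by finitely many sums, products, multiplications by elements of $K$, and applications of $D_x$ and of entries of operators $(D_x - Q_0)^{-1}$. Only finitely many $v_m$ occur in the whole series. We call all series with these two properties \emph{regular}, and we allow them to depend linearly on further arguments $f,g,\dots \in V$. For a column indexed by $\alpha$, the bound on $m$ must be uniform.

A multilinear operator $P$ built in this way has a symbol, as in \cite{MN}:
\[
P(e^{\xi_1 x}, \dots, e^{\xi_j x}) = P(\xi_1,\dots,\xi_j) \, e^{(\xi_1 + \dots + \xi_j)x}, \qquad \xi_i = n_i k .
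\]
The symbol is a series of homogeneous rational functions of decreasing degrees, with coefficients in $K$, whose denominators are products of partial sums of the $\xi_i$. It determines the operator: on the arguments $a_i e^{\xi_i x}$, the symbol is replaced by $\sum_\nu (\nu!)^{-1} \partial_\xi^\nu P \prod_i D_x^{\nu_i} a_i$. This Leibniz formula holds for each elementary operation and survives composition. Symbols have no zero divisors, so multiplication by $\xi_1+\xi_2$ is injective. Hence, for regular $W$,
\begin{equation}
W(f_x,g) + W(f,g_x) = 0 \ \text{ for all } f,g \quad \Longrightarrow \quad W = 0 . \label{e6}
\end{equation}

Let $D_y$ act on regular series by the Leibniz rule, differentiating the coefficients and sending $v_m$, $w^\alpha$ to the perturbations of $D_y u_m$, $F^\alpha$. The result does not depend on how the series is written. It is the $y$-derivative of the value of the series plus the derivative along a fixed vector field, which vanishes at the origin $v=w=0$.

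We have $D_y \hat H = \widehat{D_y H}$. This is clear for $u_m$, $\psi^\alpha$ and their $x$-derivatives. For $\mathbf q$, the difference of the two sides has entries in $V$ and solves the homogeneous linearization of the perturbed system \eqref{e4}, so it is zero. The chain rule gives the rest. We treat $D_z$ in the same way. The extended derivatives therefore commute, and we drop the hats.

The differential with respect to $(v,w)$ commutes with the total derivatives. The forms $\omega_m = dv_m$ satisfy
\begin{equation}
D_y \omega_m = \omega_{m+1} , \qquad
D_z \omega_0 = - D_x^{-1} ( \omega_2 + 2u D_x \omega_1 + M \omega_0 ) . \label{e7}
\end{equation}

\section{Lax pairs} \label{s3}

We now show that no pair \eqref{e5} depends on $u$ in an essential way.

Call the pair \emph{fake} if there is a finite sum $T = \sum T_m D_y^m$, where the $T_m$ are columns of formal pseudodifferential operators in $D_x$ over $K$, such that $\delta\psi = T \delta u$ satisfies the linearization of \eqref{e5} by virtue of $L\,\delta u = 0$. Here the variations of the potentials are eliminated by formally inverting the linearized systems \eqref{e4}. For a linear pair, this says that every variation of the solution $u$ changes the pair only by an infinitesimal gauge transformation. It is the infinitesimal form of the usual notion \cite{CN,M,S20}.

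For comparison, the pair of the potential KP equation, with $\psi_y = \psi_{xx} + u_x \psi$, is not fake. The variation of its right-hand side contains no $y$-derivative of $\delta u$, whereas $D_y (T\delta u)$ contains one whenever $T \ne 0$.

\begin{theorem} \label{t1}
In every evolutionary covering of \eqref{e1}, the Lax pair \eqref{e5} is fake.
\end{theorem}

The proof is a prolongation argument in the spirit of Wahlquist and Estabrook \cite{WE}. Let $\mathfrak g$ be the Lie algebra of regular vector fields that move only $w$. Put $\nabla_y X = [D_y,X]$ and $\nabla_z X = [D_z,X]$ for $X \in \mathfrak g$. In components, $(\nabla_y X)^\alpha = D_y X^\alpha - X(F^\alpha)$.

Let $d_0$ be the differential with respect to $v$ alone. For a $\mathfrak g$-valued form $T = \sum T_m(\omega_m)$, the operator $d_T = d_0 + T$ is the differential along the distribution $dw = T$. Its curvatures
\[
R_y = [d_T, D_y] = d_0 F - \nabla_y T , \quad
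R_z = [d_T, D_z] = d_0 G - \nabla_z T , \quad \Omega = d_T^2
\]
are $\mathfrak g$-valued forms in finitely many $\omega_m$. The equations $R_y = R_z = 0$, taken at the origin, say that the pair is fake. The Jacobi identity gives
\begin{gather}
\nabla_z R_y = \nabla_y R_z , \qquad \nabla_y \Omega = - d_T R_y , \qquad \nabla_z \Omega = - d_T R_z , \label{e8} \\
d_T \nabla_y X = \nabla_y d_T X + [R_y , X] . \label{e9}
\end{gather}

\emph{Step 1: a normal form.} We have $\nabla_y (T_m (\omega_m)) = T_m(\omega_{m+1}) + (\nabla_y T_m)(\omega_m)$. So we can choose the $T_m$, from the top down, in such a way that $R_y$ contains only $\omega_0$. Write $R_y = - C(D_x \omega_0)$. By \eqref{e7},
\[
\nabla_z R_y = C(\omega_2) + C(2u D_x \omega_1) + \text{a term with } \omega_0 .
\]
Comparing the coefficients of $\omega_m$, $m\ge1$, in the first identity \eqref{e8}, we obtain
\begin{equation}
R_z = C(\omega_1) + B(\omega_0) , \qquad B(g) = 2 C(u g_x) - (\nabla_y C)(g) . \label{e10}
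\end{equation}
It remains to prove that $C = 0$.

\emph{Step 2: $\Omega = 0$.} Let $\Omega_{mn}(f,g) = -\Omega_{nm}(g,f)$ be the value of $\Omega$ on the two variations $\delta v_m = f$ and $\delta v_n = g$. Let $C_m(f,g)$ and $B_m(f,g)$ be the values of $d_T C(g)$ and $d_T B(g)$ on $\delta v_m = f$. The other two identities \eqref{e8} become
\begin{align}
(\nabla_y \Omega)_{mn}(f,g) &= \delta_{n0} C_m(f,g_x) - \delta_{m0} C_n(g,f_x) , \label{e11} \\
(\nabla_z \Omega)_{mn}(f,g) &= \delta_{m1} C_n(g,f) - \delta_{n1} C_m(f,g) \notag \\
&\quad + \delta_{m0} B_n(g,f) - \delta_{n0} B_m(f,g) . \label{e12}
\end{align}
Suppose that $\Omega \ne 0$, and let $r$ be the largest value of $m+n$ with $\Omega_{mn} \ne 0$. Components with a negative index are understood to be zero.

For $m+n = r+1$, the left-hand side of \eqref{e11} is $\Omega_{m-1,n} + \Omega_{m,n-1}$. Therefore
\[
\Omega_{r-j,j} = (-1)^j W \ne 0 \quad (0 \le j \le r), \qquad C_{r+1}(f,g) = W(f, D_x^{-1} g) .
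\]
For $m+n = r+2$, the left-hand side of \eqref{e12} is, by \eqref{e7},
\[
- \Omega_{m-2,n}(D_x^{-1} f, g) - \Omega_{m,n-2}(f, D_x^{-1} g) .
\]
Take $(m,n) = (r+1,1)$. For $r \ge 1$ we get $W(D_x^{-1}f,g) = - C_{r+1}(f,g)$. For $r = 0$ we get $C_1(f,g) = C_1(g,f)$, and $W=\Omega_{00}$ is skew. In both cases
\[
W(D_x^{-1} f, g) + W(f, D_x^{-1} g) = 0 .
\]
Replacing $f,g$ by $f_x,g_x$ and using \eqref{e6}, we find $W = 0$, a contradiction.

\emph{Step 3: the commutators.} With $\Omega = 0$, equations \eqref{e11} and \eqref{e12} give $C_m = 0$ for $m \ge 1$, and
\[
C_0(f,g_x) = C_0(g,f_x) , \quad B_1(f,g) = C_0(g,f) , \quad B_0(f,g) = B_0(g,f) .
\]
On the other hand, \eqref{e9} and \eqref{e10} give
\[
d_T B(g) = 2C(\omega_0 g_x) + 2 (d_T C)(u g_x) - (\nabla_y d_T C)(g) + [C(D_x\omega_0), C(g)] .
\]
The coefficient of $\omega_1$ here is $B_1(f,g) = - C_0(f,g)$. Hence $C_0$ is skew, so $C_0(f,g_x) + C_0(f_x,g) = 0$, and $C_0 = 0$ by \eqref{e6}. The coefficient of $\omega_0$ is then
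\[
B_0(f,g) = 2C(f g_x) + [C(f_x), C(g)] .
\]
Its symmetry means that $[C(f_x),C(g)] + [C(f),C(g_x)] = 2C(f_x g - f g_x)$. One more use of \eqref{e6} yields
\begin{equation}
[C(f), C(g)] = C(f * g) , \qquad f * g = 2 D_x^{-1} ( f_x g - f g_x ) . \label{e13}
\end{equation}

\emph{Step 4: the obstruction.} The product $*$ is not a Lie bracket. Its symbol is $2(\xi_1 - \xi_2)/(\xi_1+\xi_2)$, so the symbol of $J = (f*g)*h + (g*h)*f + (h*f)*g$ is
\begin{equation}
-4 \sum_{\rm cyc} \frac{\xi_1 - \xi_2}{\xi_1 + \xi_2}
= 4 \, \frac{(\xi_1 - \xi_2)(\xi_2 - \xi_3)(\xi_3 - \xi_1)}{(\xi_1 + \xi_2)(\xi_2 + \xi_3)(\xi_3 + \xi_1)} \ne 0 . \label{e14}
\end{equation}
By \eqref{e13}, the Jacobi identity in $\mathfrak g$ requires $C(J) = 0$. The symbol of each Taylor coefficient of $C(J)$ is \eqref{e14} times the corresponding symbol of $C$, taken at $\xi_1+\xi_2+\xi_3$. Thus $C = 0$. Then $R_y = R_z = 0$ by \eqref{e10}, and Theorem~\ref{t1} is proved.

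We have obtained somewhat more than the theorem states. The distribution $dw = T$ is integrable and is preserved by $D_y$ and $D_z$. By the formal Frobenius theorem, it has a unique leaf $w = \Gamma(v)$ through the origin, and radial integration shows that $\Gamma$ is regular. The leaf is invariant because $D_y$ and $D_z$ fix the origin. \emph{From now on we substitute $w = \Gamma(v)$.} Every element of $K$ thereby becomes a regular series in $v$ alone, and all differential identities in $K$ remain valid for these series.

\section{Cosymmetries} \label{s4}

Next we show that the equation $L^*\Psi = 0$ admits no differential constraint other than $\Psi=0$. Constraints on a linearized equation are known to be a source of Lax pairs \cite{HKP}. Put $\Psi_{2l} = D_z^l \Psi$ and $\Psi_{2l+1} = D_z^l D_y \Psi$. By \eqref{e2}, every derivative of a cosymmetry is a linear combination of the $D_x^i \Psi_n$.

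\begin{theorem} \label{t2}
Let $\Psi \ne 0$ be a cosymmetry in an arbitrary covering of \eqref{e1}. Then the functions $D_x^i \Psi_n$, $i,n \ge 0$, together with the functions \eqref{e3}, are independent.
\end{theorem}

Suppose that they are dependent. Order the $D_x^i\Psi_n$ by $n$ and then by $i$. Let $r$ be the least $n$ for which some $D_x^i \Psi_n$ depends on its predecessors and on \eqref{e3}. We have $D_y \Psi_n = \Psi_{n+1}$ for even $n$. For odd $n$, we have $D_y \Psi_n = - D_x \Psi_{n+1}$ plus terms with indices at most $n$. Applying $D_y$ repeatedly, we therefore obtain such a dependence for every $n \ge r$.

It follows that the functions of \eqref{e3} and of the derivatives of $\Psi$ form an evolutionary covering. Its $\psi^\alpha$ are $\Psi_0, \dots, \Psi_{r-1}$. Its potentials are the $D_z^l u_m$ and, for each $n\ge r$, the $x$-derivatives of $\Psi_n$ of orders below the first dependent one. So it suffices to prove that a cosymmetry in an evolutionary covering is zero.

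For $H \in K$, insert $v_m = \sum_i \epsilon_i (\xi_i \lambda_i)^m e^{\xi_i x}$ into the series of $H$. The $j$th \emph{variation} $H^{(j)}$ is the coefficient of $\epsilon_1 \cdots \epsilon_j e^{(\xi_1 + \dots + \xi_j)x}$. It is a polynomial in the $\lambda_i$ whose coefficients are symbols. The word ``degree'' and the notation $O(\lambda^n)$ will refer to the total degree in the $\lambda_i$. For sets of indices $I,I'$, put
\begin{gather*}
\xi_I = \sum_{i \in I} \xi_i , \qquad \lambda_I = \xi_I^{-1} \sum_{i \in I} \xi_i \lambda_i , \\
a_{I,I'} = 2 (\xi_I^2 \lambda_I + \xi_{I'}^2 \lambda_{I'}) , \qquad
\Delta_{I,I'} = - \xi_I \xi_{I'} (\lambda_I - \lambda_{I'})^2 .
\end{gather*}
On variations, $D_x$ and $D_y$ act as $D_x + \sum \xi_i$ and $D_y + \sum \xi_i \lambda_i$. The action of $D_z$ follows by the chain rule from
\begin{gather*}
u_z^{(1)} = - \xi \lambda^2 + O(\lambda) , \qquad
u_z^{(2)} = - a_{1,2}/\xi_{12} + O(1) , \\
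u_z^{(3)} = - 12 (\xi_1^2 + \xi_2^2 + \xi_3^2)/\xi_{123} .
\end{gather*}
Hence $H^{(j)}$ enters both $(LH)^{(j)}$ and $(L^*H)^{(j)}$ through the operator
\[
\mathcal A = \Delta - \Bigl( \sum_i \xi_i \lambda_i^2 \Bigr) D_x , \qquad \Delta = \sum_{i<l} \Delta_{i,l} ,
\]
which raises the degree by two, and through operators which raise it by at most one. The operator $\mathcal A$ commutes with $D_x$. For $j \ge 2$ it is injective, as one sees from the terms of highest homogeneity in the $\xi_i$.

Assume that $\Psi^{(1)} = p(\xi) \lambda^N + O(\lambda^{N-1})$ with $p \ne 0$. The terms of degree $N+2$ in $(L^*\Psi)^{(1)} = 0$ give $D_x p = 0$. In $(L^*\Psi)^{(2)} = 0$, the terms without $\Psi^{(2)}$ have degree at most $N+1$. Therefore $\Psi^{(2)}$ has degree at most $N-1$. With $\eta_I = p(\xi_I)\lambda_I^N$, its part $\bar\Psi^{(2)}$ of degree $N-1$ satisfies
\begin{align*}
\mathcal A \bar\Psi^{(2)} = a_{1,2} \, \eta_{12}
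&- 2 (\xi_{12}^2 \lambda_{12} + \xi_1^2 \lambda_1) \eta_2 \\
&- 2 (\xi_{12}^2 \lambda_{12} + \xi_2^2 \lambda_2) \eta_1 .
\end{align*}
The first term on the right comes from $\Psi_{xz}$, and the others from $2(u\Psi)_{xy} + 2u_{xy}\Psi$.

The right-hand side is annihilated by $D_x$. Hence so is $\bar\Psi^{(2)}$, and the left-hand side equals $\Delta \bar\Psi^{(2)}$. Setting $\xi_1 = \xi_2$ and $\lambda_1 = \lambda_2$, we get
\[
p(2\xi) = 5 p(\xi) .
\]
This is impossible for a nonzero Laurent series in $\xi^{-1}$, because $5$ is not a power of $2$. Consequently $\Psi^{(1)} = 0$. The coefficient of $\lambda$ in $(L^*\Psi)^{(1)} = 0$ is now $4\xi^2 \Psi + 2\xi \Psi_x$, so $\Psi = 0$. Theorem~\ref{t2} is proved.

The theorem also applies to nonlocal variables in directions other than $x$. Call a covering \emph{small} if it is obtained from \eqref{e1} in finitely many steps, each adjoining a finite column of unknowns which satisfies
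\begin{equation}
\text{either} \quad \mathbf q_\rho = Q \qquad \text{or} \quad \psi_\sigma = F , \quad \psi_\tau = G . \label{e15}
\end{equation}
Here $\rho,\sigma,\tau$ are any local coordinates in the space of $x,y,z$, and they may differ from step to step. The right-hand sides may contain the earlier unknowns with all their derivatives. In addition, $Q$ may contain $\mathbf q$, while $F$ and $G$ may contain $\psi$ and its $\rho$-derivatives.

\begin{corollary} \label{c1}
There is no nonzero cosymmetry in a small covering. In particular, \eqref{e1} has no nontrivial local conservation laws.
\end{corollary}

To see this, regard the differentials of $K$, modulo those of \eqref{e3}, as a module over $\mathcal D = K[D_x,D_y,D_z]$. We use the standard fact that the characteristic variety of a finitely generated $\mathcal D$-module is the union of those of a submodule and of the quotient \cite{B}. A step of the first kind in \eqref{e15} contributes at most a projective line. A step of the second kind contributes a module of at most linear growth, hence finitely many points.

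By Theorem~\ref{t2}, however, $d\Psi$ would generate a submodule isomorphic to $\mathcal D/\mathcal D L^*$. Its characteristic variety is the nondegenerate conic
\[
\xi_x \xi_z + \xi_y^2 + 2u \xi_x \xi_y + b \xi_x^2 = 0 ,
\]
which is not contained in finitely many lines. This proves the first claim. For the second, the characteristic of a conservation law is a cosymmetry. For an equation in Kovalevskaya form, as \eqref{e1} is with respect to $y$, a conservation law whose characteristic vanishes on solutions is trivial \cite[Theorem~4.26]{O}.

\begin{corollary} \label{c2}
Let $\psi_\sigma = F$, $\psi_\tau = G$ be a pair of the form \eqref{e15} which contains no other nonlocal variables and is compatible by virtue of \eqref{e1}. Then there is a column $T$ of differential operators such that $\delta\psi = T\delta u$ solves the linearized pair whenever $L\,\delta u = 0$.
\end{corollary}

This covers, for example, pairs in which one equation is an ordinary differential equation in $x$. The proof uses an analogue of Marvan's characteristic element \cite{M}.

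Compatibility means that $D_\tau F - D_\sigma G$ is the result of applying a column $\mathcal C$ of differential operators to the left-hand side of \eqref{e1}. Let $F_u, G_u$ and $F', G'$ be the linearizations of $F,G$ with respect to $u$ and $\psi$. On solutions, the operators $\nabla_\sigma = D_\sigma - F'$ and $\nabla_\tau = D_\tau - G'$ commute, and
\begin{equation}
\nabla_\tau F_u - \nabla_\sigma G_u = \mathcal C L . \label{e16}
\end{equation}
Adjoin a solution $\chi$ of the compatible pair $\nabla_\sigma^* \chi = \nabla_\tau^* \chi = 0$. By the adjoint of \eqref{e16}, the ``squared eigenfunction'' $\mathcal C^*\chi$ is a cosymmetry. It vanishes by Corollary~\ref{c1}.

Every column of differential operators has a unique expansion $\sum \nabla_\sigma^i \nabla_\tau^j P_{ij}$, where the $P_{ij}$ are operators in $D_\rho$ alone. For $\mathcal C$ we have $P_{00}^*\chi = \mathcal C^*\chi = 0$. The $\rho$-derivatives of $\chi$ are independent, so $P_{00} = 0$ and $\mathcal C = \nabla_\tau \mathcal C_1 - \nabla_\sigma \mathcal C_2$. Now \eqref{e16} reads
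\[
\nabla_\tau (F_u - \mathcal C_1 L) = \nabla_\sigma (G_u - \mathcal C_2 L) .
\]
By uniqueness of the expansion, $F_u - \mathcal C_1 L = \nabla_\sigma T$ and $G_u - \mathcal C_2 L = \nabla_\tau T$ for some $T$, as required.

\section{Symmetries} \label{s5}

Finally, we show that \eqref{e1} generates no hierarchy. By a constant we mean an element of $K$ annihilated by $D_x$, $D_y$ and $D_z$.

\begin{theorem} \label{t3}
In an evolutionary or small covering of \eqref{e1}, every symmetry is a linear combination, with constant coefficients, of the point symmetries
\begin{equation}
u_x , \quad u_y , \quad u_z , \quad x u_x + 3y u_y + 5z u_z + 2u , \quad 10 z u_y - 6 y u_x + 1 . \label{e17}
\end{equation}
\end{theorem}

The module argument for Corollary~\ref{c1} shows that the analogues of the $D_x^i\Psi_n$ for a symmetry $\varphi$ in a small covering are dependent over \eqref{e3}. As in Theorem~\ref{t2}, they then generate an evolutionary covering. So we consider only the evolutionary case.

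We need an inhomogeneous version of the calculation of Section~\ref{s4}. Let $N\ge0$ and $H^{(1)} = p(\xi)\lambda^N + O(\lambda^{N-1})$. Suppose that
\[
(LH)^{(1)} = O(\lambda^{N+1}) , \qquad (LH)^{(2)} = \Sigma + O(\lambda^N) ,
\]
where $\Sigma$ is homogeneous of degree $N+1$ and $D_x \Sigma = 0$. Exactly as before, $D_x p = 0$, the degree of $H^{(2)}$ is at most $N-1$, and its part of degree $N-1$ is annihilated by $D_x$ and satisfies
\begin{equation}
\Delta_{1,2} \, \bar H^{(2)} = a_{1,2} (\eta_{12} - \eta_1 - \eta_2) + \Sigma . \label{e18}
\end{equation}
If $\Sigma = 0$, then setting $\xi_1 = \xi_2$, $\lambda_1 = \lambda_2$ gives $p(2\xi) = 2p(\xi)$, that is, $p = c\,\xi$.

\emph{Step 1: $\varphi^{(1)}$ has degree at most two.} This is a resonance argument of Zakharov--Schulman type \cite{ZS}. Take $H = \varphi$ and suppose that $c \ne 0$. In $(L\varphi)^{(3)} = 0$, the terms without $\varphi^{(3)}$ have degree at most $N$. Hence $\varphi^{(3)}$ has degree at most $N-2$, and its part of that degree is annihilated by $D_x$ and satisfies
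\begin{align*}
\Delta \bar\varphi^{(3)} &= 12 (\xi_1^2 + \xi_2^2 + \xi_3^2)(\eta_{123} - \eta_1 - \eta_2 - \eta_3) \\
&\quad + \sum_{\rm cyc} \Bigl( \frac{\xi_{123}}{\xi_{12}} a_{1,2} \, \bar\varphi^{(2)}(12,3) - a_{12,3} \, \bar\varphi^{(2)}(1,2) \Bigr) .
\end{align*}
Use \eqref{e18} and the identity $\Delta = \Delta_{12,3} + \xi_{123} \Delta_{1,2}/\xi_{12}$. Where $\Delta = 0$ and the $\lambda_i$ are distinct, we obtain
\[
\Bigl( 12 (\xi_1^2 + \xi_2^2 + \xi_3^2) - \sum_{\rm cyc} \frac{a_{1,2} \, a_{12,3}}{\Delta_{1,2}} \Bigr)
(\eta_{123} - \eta_1 - \eta_2 - \eta_3) = 0 .
\]
Put $\xi_i = \xi$ and $\lambda_i = \lambda + \varepsilon_i$, where the $\varepsilon_i$ are the three cube roots of unity. Then $\Delta = 0$ and
\[
a_{1,2} = 2\xi^2 (2\lambda - \varepsilon_3) , \quad a_{12,3} = 2\xi^2 (5\lambda - \varepsilon_3) , \quad \Delta_{1,2} = 3\xi^2 \varepsilon_3^2 .
\]
The first factor equals $36\xi^2 - 4\xi^2 \ne 0$. The second equals $c\,\xi \bigl( 3\lambda^N - \sum_i (\lambda + \varepsilon_i)^N \bigr)$, which is nonzero for $N \ge 3$. Thus $N \le 2$.

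\emph{Step 2: the form of $\varphi$.} Polynomials in $x$ whose coefficients are annihilated by $D_x$ have zero variations, because $D_x$ is injective on $V$. We also use the identities $Lu = 2uu_{xy} + 12u^2u_{xx} + 2u_{xx}^2$ and
\begin{align*}
L(A\phi) &= A L\phi + A_x \phi_z + A_z \phi_x + 2A_y \phi_y + 2u (A_x \phi_y + A_y \phi_x) \\
&\quad + 2b A_x \phi_x + (A_{xz} + A_{yy} + 2u A_{xy} + b A_{xx}) \phi .
\end{align*}

We know that $\varphi^{(1)} = -\alpha \xi \lambda^2 + O(\lambda)$ with $\alpha_x = 0$. Take
\[
H = \varphi - \alpha u_z + 2x\alpha_y u_y .
\]
The terms with $u_{yz}$ cancel in $LH$, and the only terms whose second variation has degree two are $4\alpha_y u u_{yy} - 2\alpha_y u u_{xz}$. Therefore \eqref{e18} applies with $N = 1$ and $\Sigma = 6\alpha_y (\xi_1^2\lambda_1^2 + \xi_2^2\lambda_2^2)$.

Setting $\xi_1 = \xi_2$, $\lambda_1 = \lambda_2$ gives $p = \beta\xi + 3\alpha_y$, with $\beta_x = 0$. The coefficients of $\lambda_1^2$ and $\lambda_2^2$ on the right of \eqref{e18} are then $6\alpha_y \xi_1^3/\xi_{12}$ and $6\alpha_y \xi_2^3/\xi_{12}$. They must be equal, because the left-hand side is a multiple of $(\lambda_1 - \lambda_2)^2$. Hence $\alpha_y = 0$.

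Next, take
\[
H = \varphi - \alpha u_z - \beta u_y - s x u_x , \qquad s = 2\beta_y - \alpha_z .
\]
After $u_{xz}$ is eliminated by \eqref{e1}, $u_{yy}$ cancels in $LH$, and \eqref{e18} applies with $N = 0$ and $\Sigma = (\beta_y - s) a_{1,2}$. It gives $p = \gamma_0 \xi + \mu$, with $D_x\gamma_0=0$ and $\mu = \beta_y - s$. Consequently,
\[
\varphi = \alpha u_z + \beta u_y + \gamma u_x + \mu u + \nu , \qquad \gamma = sx + \gamma_0 , \qquad \nu^{(1)} = 0 .
\]

\emph{Step 3: the determining equations.} The elements with zero first variation form a differential subfield of $K$, which contains $\alpha,\beta,\gamma,\mu,\nu$. The $D_x^i u_m$ are algebraically independent over it. Indeed, the first variation of a relation of least degree would show that all its partial derivatives vanish.

We may therefore split $L\varphi = 0$ by monomials, after eliminating $u_{xz}$. The coefficients of $u_{xx}^2$, $uu_{xx}$, $u_{xy}$ and $u_{xx}$ give
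\[
\beta_y = 3s , \qquad \gamma_y = -6\nu , \qquad \beta_z = 10\nu , \qquad \gamma_z = -4\nu_{xx} .
\]
The first equation implies $\alpha_z = 5s$, $\mu = 2s$ and $s_y = 0$. The third implies $\nu_x = 0$. Then $\gamma_z = 0$, whence $s_z = \nu_z = 0$ and $10\nu_y = 3s_z = 0$. Thus $s$ and $\nu$ are constants, and so are
\[
\alpha - 5sz , \qquad \beta - 3sy - 10\nu z , \qquad \gamma - sx + 6\nu y .
\]
Direct substitution shows that the five functions \eqref{e17} are symmetries. Theorem~\ref{t3} is proved.

\section{Discussion} \label{s6}

We have shown that equation \eqref{e1}, although it passes the Painlev\'e test and has multisoliton solutions, has no true Lax pair in the classes above, no nontrivial local conservation laws and no higher symmetries. This confirms the caution expressed in \cite{S19} that its solitons indicate only an integrable reduction. It also shows that the Painlev\'e test is not sufficient for Lax integrability, even for scalar polynomial equations of second order.

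The obstruction comes from the term $2uu_{xy}$ alone. Theorems~\ref{t1} and~\ref{t2} and their corollaries hold, with the same proofs, for all equations
\[
u_{xz} + u_{yy} + (2u + \kappa) u_{xy} + P(u,u_x,u_{xx}) = 0
\]
with a constant $\kappa$ and a polynomial $P$. In particular, adding linear terms $u_{xx}$ and $u_{xy}$ to \eqref{e1} cannot make it integrable.

For integrable equations of a similar form, Steps 1--3 of Section~\ref{s3} lead to true Lie brackets. The potential KP equation gives $f*g = 0$. The Mikhal\"ev--Pavlov equation \cite{P}
\[
\phi_{xz} + \phi_{yy} + 2(\phi_x \phi_{xy} - \phi_y \phi_{xx}) = 0
\]
gives the bracket of vector fields, $f*g = 2(f_x g - f g_x)$. This second example is close to \eqref{e1}. Its $x$-derivative, written for $u = \phi_x$, is
\[
u_{xz} + u_{yy} + 2uu_{xy} - 2\phi_y u_{xx} = 0 .
\]
Replacing $\phi_y$ here by $-u_{xx} - 3u^2$, its value on solutions of the potential KdV equation, produces exactly \eqref{e1}. The replacement preserves the KdV solitons, but it changes the bracket into \eqref{e13}, which violates the Jacobi identity.

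Our results concern differential coverings of the whole equation. They do not apply to its reductions, which may be integrable, or to auxiliary problems with finite shifts or general integral kernels. For pairs whose coefficients contain potentials in directions other than $x$, we have proved the absence of squared eigenfunctions and of higher symmetries, but we have not constructed a gauge transformation. It would be interesting to use the Jacobi condition of Section~\ref{s3} to classify the Lax-integrable equations with leading part $u_{xz} + u_{yy}$.

\end{document}
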